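\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Symmetry in the $L_p$ Minkowski Problem]{Symmetry and Uniqueness in the $L_p$ Minkowski Problem for $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex body in $\mathbb{R}^{n+1}$ with even $L_p$ surface area measure is origin-symmetric whenever $p_n\le p<1$. The threshold $p_n$ is explicit: it is below $0.006$ in $\mathbb{R}^4$, below $1/2$ up to dimension $10^5$, and $1-p_n\sim 8/\log n$. In this range we obtain uniqueness in the $L_p$ Minkowski problem and in its capillary version for all even and almost even data, with no symmetry or centering imposed on the solution. As an application, in every smooth normed space the flow by a power $\alpha\ge 1/(1-p_n)$ of the Gauss curvature takes each closed strictly convex hypersurface, after rescaling, to the Wulff shape.
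\end{abstract}

\keywords{$L_p$ Minkowski problem, capillary hypersurfaces, uniqueness, anisotropic Gauss curvature flows}
\subjclass[2020]{52A20, 52A40, 35J96, 53E10}
\maketitle

\section{Introduction}
\label{Sec1}

By a theorem of Minkowski, a convex body $K\subset\bbR^{n+1}$ is determined up to translation by its surface area measure $S_K$. In particular, if $S_K$ is even, then $K$ has a center of symmetry. This paper concerns the corresponding statement in the $L_p$ theory.

Let $\cB_o$ be the class of convex bodies that contain the origin, possibly on the boundary. Lutwak \cite{L93} introduced the measure
\[
dS_{p,K}=h_K^{1-p}\,dS_K,
\]
where $h_K$ is the support function. The $L_p$ Minkowski problem is to recover $K$ from $S_{p,K}$. For a measure with density $f$, it is the equation
\begin{equation}\label{closed-eq}
\det(\nabla^2h+hI)=fh^{p-1}\quad\text{on }\bbS^n.
\end{equation}
For $p>1$ the solution is unique (up to dilation if $p=n+1$), so even data have symmetric solutions. For $p<1$ uniqueness fails for general data \cite{Y06,CLZ17}, and for $p<0$ it fails even among symmetric bodies \cite{Mil24}.

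For $0\le p<1$, uniqueness among origin-symmetric bodies is governed by the logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ12}. After partial results such as \cite{KM22,CHLL20}, the conjecture was proved in \cite{OAI26}, and Liu, Sun, and Xiong \cite{LSX26} extended the inequality to bodies with centroid at the origin. Thus, for $0<p<1$, an even measure has at most one \emph{centered} solution. However, \eqref{closed-eq} does not prescribe the centroid, and these results leave room for further solutions that are not symmetric. Such solutions have been excluded when $f$ is constant \cite{And99,BCD17} (see also \cite{IM23}) and when $f$ is close to a constant in a H\"older norm \cite{CFL22,BS24}. For curves, see \cite{G93,And98}. To our knowledge, no published result treats general even data when $n\ge2$.

Put
\begin{equation}\label{threshold}
\la_n=\frac{n+2}{2n}\log(n+1),\qquad
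p_n=\Big(\frac{\la_n-1}{\la_n+1}\Big)^2,\qquad
\al_n=\frac1{1-p_n}.
\end{equation}
The sequence $p_n$ is increasing, and $\al_n\sim\frac18\log n$. Here are some values, rounded up.
\[
\begin{array}{c|ccccc}
n+1&3&4&10&100&10^5\\ \hline
p_n&0.0023&0.0052&0.029&0.163&0.496\\
\al_n&1.0023&1.0053&1.030&1.194&1.983
\end{array}
\]
Our main result requires no regularity of the body or of the measure.

\begin{thm}\label{thm-sym}
Let $n\ge1$ and $p_n\le p<1$. If $K\in\cB_o$ and $S_{p,K}$ is even, then $K=-K$.
\end{thm}

Uniqueness follows, and it persists when the evenness is perturbed. The size of the admissible perturbation does not depend on the measure.

\begin{thm}\label{thm-unique}
Let $p_n\le p<1$. There is $\ep=\ep(n,p)>0$ with the following property. Suppose $\mu$ is a finite Borel measure on $\bbS^n$, not concentrated on a great subsphere, and
\begin{equation}\label{almost-even}
\mu(-\omega)\le(1+\ep)\mu(\omega)\quad\text{for all Borel sets }\omega\subset\bbS^n.
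\end{equation}
Then exactly one $K\in\cB_o$ satisfies $S_{p,K}=\mu$, and the origin is an interior point of $K$.
\end{thm}

The existence in Theorem \ref{thm-unique} is due to Chen, Li, and Zhu \cite{CLZ17}.

The same question arises for capillary hypersurfaces in the half-space $\bbR^{n+1}_+=\{x_{n+1}>0\}$. For $\theta\in(0,\frac\pi2)$, set
\[
\bbS_\theta=\{u\in\bbS^n:u_{n+1}\ge\cos\theta\},\qquad \cC_\theta=\bbS_\theta-\cos\theta\,E_{n+1}.
\]
The capillary $L_p$ Minkowski problem of Mei, Wang, and Weng \cite{MWW25a} is
\begin{equation}\label{cap-eq}
\left\{
\begin{aligned}
\det(\nabla^2h+hI)&=fh^{p-1}&&\text{in }\cC_\theta,\\
\nabla_{\mathbf n}h&=\cot\theta\,h&&\text{on }\partial\cC_\theta,
\end{aligned}
\right.
\end{equation}
where $\mathbf n$ is the outer unit conormal. By a solution we mean a smooth function $h>0$ with $\nabla^2h+hI>0$. Write $\xi^*=(-\xi_1,\dots,-\xi_n,\xi_{n+1})$, and call $f$ even if $f(\xi^*)=f(\xi)$. For even $f$ and $-n-1<p<1$, even solutions were constructed by Y.~Hu and Ivaki \cite{HI25} by iteration, and by J.~Hu, Y.~Hu, and Ivaki \cite{HHI25} by a flow starting from an even hypersurface. For $p\ge p_n$ there are no other solutions.

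\begin{thm}\label{thm-cap}
Let $p_n\le p<1$ and $\theta\in(0,\frac\pi2)$. Let $f$ be a smooth, positive function on $\cC_\theta$ with $f(\xi^*)\le(1+\ep)f(\xi)$ for all $\xi$, where $\ep$ is the constant of Theorem \ref{thm-unique}. Then \eqref{cap-eq} has at most one solution. If $f$ is even, then \eqref{cap-eq} has exactly one solution, and this solution is even.
\end{thm}

Solutions that are not symmetric are also the obstacle to understanding anisotropic curvature flows from arbitrary initial data. Let $\cK$ denote the Gauss curvature, and consider
\begin{equation}\label{flow}
\partial_th=-(f\cK)^\al,\qquad \al=\frac1{1-p}.
\end{equation}
Its self-similar solutions are the solutions of \eqref{closed-eq}. For $f=1$ and $\al=1$, this is Firey's model of a worn stone \cite{F74}. For $f=1$ and $\al>\frac1{n+2}$, every closed strictly convex hypersurface becomes round \cite{And99,GN17,AGN16,BCD17}. For smooth $f>0$, Andrews \cite{And00} proved that a smooth, closed, strictly convex hypersurface stays smooth and strictly convex until it contracts to a point. B\"or\"oczky and Guan \cite{BG25} obtained weak solutions of \eqref{closed-eq} as subsequential limits of the rescaled flow. A capillary Gauss curvature flow was introduced in \cite{MWW25b}. We identify the limit shape.

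\begin{thm}\label{thm-flow}
Let $\al\ge\al_n$, $p=1-\frac1\al$, and $\ep=\ep(n,p)$.
\begin{enumerate}
\item Let $f$ be smooth and positive on $\bbS^n$, with $f(-u)\le(1+\ep)f(u)$ for all $u$. Let $K_t$ be the solution of \eqref{flow} starting from any smooth, strictly convex body, and let $x_0$ be its final point. Then $V(K_t)^{-\frac1{n+1}}(K_t-x_0)$ converges in the Hausdorff metric to a dilate of the unique body $W\in\cB_o$ with $dS_{p,W}=f\,du$.
\item Let $\theta\in(0,\frac\pi2)$, and let $f$ be smooth, positive, and even on $\cC_\theta$. Suppose a smooth, strictly convex solution of \eqref{flow} with the boundary condition in \eqref{cap-eq} contracts to a point of $\partial\bbR^{n+1}_+$. Then the enclosed bodies, rescaled in the same way, converge in the Hausdorff metric to a dilate of the capillary body given by Theorem \ref{thm-cap}.
\end{enumerate}
\end{thm}

If $W$ is any smooth, strictly convex, origin-symmetric body and $f=h_W^{1-p}/\cK_W$, then the speed in \eqref{flow} is $h_W(\cK/\cK_W)^\al$. This is the flow by the $\al$-th power of the Gauss curvature in the normed space with unit ball $W$. So part (1) is the analogue of Firey's conjecture for these powers, in every smooth normed space.

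The one deep input in our proofs is the inequality of \cite{OAI26,LSX26}. To apply it we must move the centroid to the origin, and this destroys the evenness of $S_{p,K}$. On the other hand, the translation changes $h_K$ by a linear function, which integrates to zero against $S_K$. We show that a suitable multiple of this identity turns the integrand of the logarithmic Minkowski inequality for $K$ and $-K$ into a pointwise nonnegative function. The outcome is a translation-invariant inequality for all convex bodies, Proposition \ref{prop-main}. A different removal of a centering hypothesis, for constant $f$, appears in the work of Ivaki and Milman \cite{IM23}.

We expect Theorem \ref{thm-sym} to hold for all $0\le p<1$. Our argument does not reach $0\le p<p_n$, and in particular not the cone-volume measure, except for the partial statement in Remark \ref{rem-gap}.

Section \ref{Sec2} collects the results that we quote. Section \ref{Sec3} contains the main inequality and the proof of Theorem \ref{thm-sym}. Theorems \ref{thm-unique} and \ref{thm-cap} are proved in Section \ref{Sec4}, and Theorem \ref{thm-flow} in Section \ref{Sec5}.

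\section{Preliminaries}
\label{Sec2}

A convex body is a compact convex set with nonempty interior. The standard facts below can be found in \cite{Sch14}. For a function $h$ and a measure $\mu$ on $\bbS^n$, we write $h^-(u)=h(-u)$ and $\mu^-(\omega)=\mu(-\omega)$. Every convex body satisfies
\begin{equation}\label{basic}
\int_{\bbS^n}u\,dS_K=0,\qquad \int_{\bbS^n}h_K\,dS_K=(n+1)V(K).
\end{equation}
The measure $S_K$ is not concentrated on a closed hemisphere, and
\begin{equation}\label{wulff}
K=\{x:x\cdot u\le h_K(u)\ \text{for all }u\in\supp S_K\}.
\end{equation}
We call $K$ \emph{centered} if its centroid is the origin. In that case the Minkowski--Radon theorem gives
\begin{equation}\label{radon}
-K\subset(n+1)K.
\end{equation}

Let $0<p<1$. If $K_j\to K$ in $\cB_o$, then $h_{K_j}^{1-p}\to h_K^{1-p}$ uniformly and $S_{K_j}\to S_K$ weakly. Hence $S_{p,K_j}\to S_{p,K}$ weakly. For an invertible linear map $T$, the measure $S_{p,TK}$ is the image of
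\[
|\det T|\,|T^{-t}u|^p\,dS_{p,K}(u)
\]
under the odd map $u\mapsto T^{-t}u/|T^{-t}u|$. Therefore linear maps preserve both the relation $S_{p,K}=S_{p,L}$ and the condition \eqref{almost-even} for $S_{p,K}$. In particular, $S_{p,rK}=r^{n+1-p}S_{p,K}$ for $r>0$.

The following theorem is proved in \cite{OAI26} for origin-symmetric bodies and in \cite{LSX26} for centered bodies.

\begin{thm}\label{thm-logBM}
If $K,L\subset\bbR^{n+1}$ are centered convex bodies and $t\in[0,1]$, then
\[
V\big(\{x:x\cdot u\le h_K(u)^{1-t}h_L(u)^t\ \text{for all }u\in\bbS^n\}\big)\ge V(K)^{1-t}V(L)^t.
\]
\end{thm}

Differentiating at $t=0$ by Aleksandrov's variational lemma \cite[Lem. 7.5.3]{Sch14}, we obtain the logarithmic Minkowski inequality for centered bodies:
\begin{equation}\label{logM}
\frac1{V(K)}\int_{\bbS^n}h_K\log\frac{h_L}{h_K}\,dS_K\ge\log\frac{V(L)}{V(K)}.
\end{equation}
We do not need its equality cases.

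Finally, we recall how capillary bodies are doubled. Identify $\cC_\theta$ with $\bbS_\theta$ by translation. Put $\Omega_\theta=\bbS_\theta\cup(-\bbS_\theta)$, and extend functions from $\bbS_\theta$ to $\Omega_\theta$ by reflection in $\{u_{n+1}=0\}$. By \cite[Prop. 2.6]{MWWX25}, a smooth function $h$ with $\nabla^2h+hI>0$ that satisfies the boundary condition in \eqref{cap-eq} is the support function of a strictly convex capillary hypersurface $\Sigma$. Since $\theta<\frac\pi2$, the hypersurface $\Sigma$ and its mirror image bound the convex body
\[
K[h]=\{x:x\cdot u\le h(u)\ \text{for all }u\in\Omega_\theta\}.
\]
Its support function equals $h$ on $\Omega_\theta$, and
\begin{equation}\label{double}
dS_{K[h]}=\mathbf 1_{\Omega_\theta}\det(\nabla^2h+hI)\,du.
\end{equation}
If $h>0$, then the origin is an interior point of $K[h]$.

\section{Symmetry Estimates}
\label{Sec3}

For $\al\ge1$ and $s\in[-1,1]$, define
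\[
G_\al(s)=\frac{(1+s)^\al-(1-s)^\al}{(1+s)^\al+(1-s)^\al}.
\]
Thus $G_\al(s)=\tanh(\al\artanh s)$ for $|s|<1$. The function $G_\al$ is odd, and $sG_\al(s)$ is nondecreasing in $\al$. For $\rho>1$, put
\begin{equation}\label{constants}
\Lambda(\rho)=\frac12\log\rho,\qquad \la(\rho)=\Lambda(\rho)\coth\Lambda(\rho),\qquad \al(\rho)=\frac{(1+\la(\rho))^2}{4\la(\rho)}.
\end{equation}
Then $\la(\rho)>\max\{1,\Lambda(\rho)\}$ and $\al(\rho)>1$. Comparing with \eqref{threshold}, we have $\la(n+1)=\la_n$ and $\al(n+1)=\al_n$.

We begin with the pointwise inequality.

\begin{lemma}\label{lem-pointwise}
Fix $\rho>1$, and let $\Lambda,\la,\al$ be given by \eqref{constants}. For $|y|\le\Lambda$ and $|s|\le1$, we have
\[
E(y,s):=y(\tanh y-s)+\la s\big(G_\al(s)-\tanh y\big)\ge0,
\]
with equality only if $y=s=0$.
\end{lemma}

\begin{proof}
Since $E(-y,-s)=E(y,s)$, we may assume $s\ge0$. The two endpoints are immediate:
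\[
E(y,0)=y\tanh y,\qquad E(y,1)=(\la-y)(1-\tanh y)>0.
\]
Let $0<s<1$. Put $\beta=\artanh s$, so that $\beta>s$, and write
\begin{equation}\label{E-split}
E(y,s)=(y-\la s)(\tanh y-s)+\la s\big(G_\al(s)-s\big).
\end{equation}
The last term is positive because $\al>1$.

\smallskip
\noindent\emph{Case 1:} $y\le\beta$. Then $\tanh y\le s$. We claim that $y\le\la s$. This is clear if $y\le0$. If $0<y\le\Lambda$, then $y\coth y\le\la$, since $y\coth y$ is increasing, and so $y\le\la\tanh y\le\la s$. Hence the first term in \eqref{E-split} is nonnegative.

\smallskip
\noindent\emph{Case 2:} $y>\beta$ and $y\ge\la s$. Again the first term in \eqref{E-split} is nonnegative.

\smallskip
\noindent\emph{Case 3:} $\beta<y<\la s$. Let $\kappa=1-\frac{y}{\la s}\in(0,1)$. By \eqref{E-split} and the concavity of $\tanh$ on $[0,\infty)$,
\begin{align*}
\frac{E(y,s)}{\la s}&=\tanh(\al\beta)-\big((1-\kappa)\tanh\beta+\kappa\tanh y\big)\\
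&\ge\tanh(\al\beta)-\tanh\big(\beta+\kappa(y-\beta)\big).
\end{align*}
Since $s<\beta$, we have
\[
\kappa(y-\beta)<\frac{(\la\beta-y)(y-\beta)}{\la\beta}\le\frac{(\la-1)^2}{4\la}\,\beta=(\al-1)\beta.
\]
Therefore $E(y,s)>0$.
\end{proof}

For a convex body $K$, write $h=h_K$ and $S=S_K$. Define
\begin{equation}\label{def-s}
d\nu=(h+h^-)\,d(S+S^-),\qquad s=\frac{d(S^--S)}{d(S+S^-)},\qquad q=\frac{h-h^-}{h+h^-}.
\end{equation}
The width $h+h^-$ is positive, the measure $\nu$ is even, and $q$ is odd. The density $s$ can be chosen odd with $|s|\le1$, and
\begin{equation}\label{S-split}
dS=\tfrac12(1-s)\,d(S+S^-),\qquad dS^-=\tfrac12(1+s)\,d(S+S^-).
\end{equation}
So $s$ measures the asymmetry of the surface area measure, and $q$ measures that of the support function. Both $\nu$ and $s$ are invariant under translations of $K$, while $q$ is not. However,
\begin{equation}\label{invariant}
\int_{\bbS^n}sq\,d\nu=\int_{\bbS^n}(h-h^-)\,d(S^--S)=2\int_{\bbS^n}(h^--h)\,dS,
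\end{equation}
and this quantity is translation invariant by \eqref{basic}. It is a multiple of the deficit in Minkowski's first inequality for $K$ and $-K$. We now bound it from above.

\begin{prop}\label{prop-main}
Let $K$ be a convex body with centroid $z$, and let $\rho>1$ satisfy $-(K-z)\subset\rho(K-z)$. Then
\begin{equation}\label{main-ineq}
\int_{\bbS^n}sq\,d\nu\le\int_{\bbS^n}s\,G_{\al(\rho)}(s)\,d\nu,
\end{equation}
and equality implies that $K$ is symmetric about $z$. In particular, this holds for every convex body with $\al(\rho)$ replaced by $\al_n$.
\end{prop}

\begin{proof}
Both sides of \eqref{main-ineq} are translation invariant, so we may assume $z=0$. Then $h>0$, and
\[
y:=\frac12\log\frac h{h^-}
\]
is an odd function with $|y|\le\Lambda(\rho)$ and $q=\tanh y$. The bodies $K$ and $-K$ are centered and have the same volume, so \eqref{logM} gives $\int yh\,dS\le0$. Using $h=\frac12(1+q)(h+h^-)$ and \eqref{S-split}, we find
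\[
0\ge4\int_{\bbS^n}yh\,dS=\int_{\bbS^n}y(1+q)(1-s)\,d\nu=\int_{\bbS^n}y(\tanh y-s)\,d\nu,
\]
where we used that $y$ and $yqs$ are odd. By Lemma \ref{lem-pointwise},
\begin{align*}
\la(\rho)\int_{\bbS^n}s\big(G_{\al(\rho)}(s)-q\big)\,d\nu
&=\int_{\bbS^n}E(y,s)\,d\nu-\int_{\bbS^n}y(\tanh y-s)\,d\nu\\
&\ge\int_{\bbS^n}E(y,s)\,d\nu\ge0.
\end{align*}
This proves \eqref{main-ineq}. If equality holds, then $s=y=0$ almost everywhere with respect to $\nu$. Hence $S=S^-$ and $h=h^-$ on $\supp S$, and $K=-K$ by \eqref{wulff}. The last assertion follows from \eqref{radon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sym}]
We use the notation \eqref{def-s} for $K$ in its given position, so that $h\ge0$. Let $\al=\frac1{1-p}\ge\al_n$. By \eqref{S-split}, the evenness of $S_{p,K}$ means that
\[
h^{1/\al}(1-s)=(h^-)^{1/\al}(1+s)\quad\nu\text{-a.e.}
\]
Thus $h(1-s)^\al=h^-(1+s)^\al$. Since $h+h^->0$, this is equivalent to
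\begin{equation}\label{q=G}
q=G_\al(s)\quad\nu\text{-a.e.},
\end{equation}
also at the points where $h$ or $h^-$ vanishes. Consequently,
\[
\int_{\bbS^n}sq\,d\nu=\int_{\bbS^n}s\,G_\al(s)\,d\nu\ge\int_{\bbS^n}s\,G_{\al_n}(s)\,d\nu.
\]
So equality holds in Proposition \ref{prop-main}, and $K$ is symmetric about its centroid $z$. In particular $s=0$, and \eqref{q=G} gives $q=0$ on $\supp S$. On the other hand, $h(u)-h^-(u)=2z\cdot u$. As $\supp S$ spans $\bbR^{n+1}$, we conclude that $z=0$.
\end{proof}

\begin{rem}\label{rem-gap}
The dimension enters only through \eqref{radon}. For every $p\in(0,1)$, the same proof shows that a body $K\in\cB_o$ with even $S_{p,K}$ is origin-symmetric as soon as $-(K-z)\subset\rho(K-z)$ for some $\rho>1$ with
\[
\la(\rho)\le\frac{1+\sqrt p}{1-\sqrt p}.
\]
Thus, for $0<p<p_n$, a body with even $S_{p,K}$ that is not symmetric must have an asymmetry bounded below in terms of $p$ alone.
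\end{rem}

\section{Uniqueness}
\label{Sec4}

We first treat even measures. Once the solutions are known to be symmetric, the argument is standard; cf. \cite{BLYZ12}.

\begin{lemma}\label{lem-even}
Let $p_n\le p<1$ and $K,L\in\cB_o$. If $S_{p,K}=S_{p,L}$ and this measure is even, then $K=L$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-sym}, both bodies are origin-symmetric. Let $\mu$ be the common measure, and assume without loss of generality that $V(L)\le V(K)$. By \eqref{basic},
\[
\int_{\bbS^n}h_K^p\,d\mu=(n+1)V(K),\qquad \int_{\bbS^n}h_L^p\,d\mu=(n+1)V(L).
\]
Jensen's inequality for the probability measure $d\pi=\frac{h_K\,dS_K}{(n+1)V(K)}$, followed by \eqref{logM}, gives
\[
\frac{V(L)}{V(K)}=\int_{\bbS^n}\Big(\frac{h_L}{h_K}\Big)^pd\pi\ge\exp\Big(p\int_{\bbS^n}\log\frac{h_L}{h_K}\,d\pi\Big)\ge\Big(\frac{V(L)}{V(K)}\Big)^{\frac p{n+1}}.
\]
Since $p<n+1$, we obtain $V(L)=V(K)$, and equality holds in Jensen's inequality. Hence $h_L=h_K$ on $\supp\mu=\supp S_K=\supp S_L$. The claim follows from \eqref{wulff}.
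\end{proof}

The next lemma compares two solutions that are close to each other and nearly centered. The measure is arbitrary here.

\begin{lemma}\label{lem-local}
For each $p\in(0,1)$ there is $\delta>0$ with the following property. Let $K_1,K_2$ be convex bodies with the origin in their interiors and $S_{p,K_1}=S_{p,K_2}$. Let $z_i$ be the centroid of $K_i$, and put $h_i=h_{K_i}$ and $g_i=h_{K_i-z_i}$. If
\begin{equation}\label{close}
\Big|\log\frac{h_2}{h_1}\Big|\le\delta,\qquad \Big|\log\frac{g_i}{h_i}\Big|\le\delta\quad(i=1,2)
\end{equation}
on $\bbS^n$, then $K_1=K_2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the common measure and $m=1-p$. Replace $K_i$ by $r_iK_i$, where $r_i=V(K_i)^{-1/p}$, and keep the notation $K_i,h_i,g_i$ for the rescaled objects. Before rescaling we have $(n+1)V(K_i)=\int h_i^p\,d\mu$, so $|\log(r_2/r_1)|\le\delta$. Hence, after rescaling, the ratio of any two of the functions $h_1,h_2,g_1,g_2$ lies in $[e^{-4\delta},e^{4\delta}]$. Moreover,
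\begin{equation}\label{normalized}
\frac{dS_{K_i}}{V(K_i)}=h_i^{-m}\,d\mu,\qquad i=1,2.
\end{equation}
Apply \eqref{logM} to the centered translates of $K_1$ and $K_2$ in both orders, and add the two inequalities. This gives
\begin{equation}\label{sum1}
\int_{\bbS^n}\log\frac{g_2}{g_1}\,\big(g_2h_2^{-m}-g_1h_1^{-m}\big)\,d\mu\le0.
\end{equation}
Put $a=g_2-g_1$ and $b=h_2-h_1$. The function $b-a$ is linear, so by \eqref{basic} and \eqref{normalized},
\begin{equation}\label{sum2}
\int_{\bbS^n}(b-a)\big(h_1^{-m}-h_2^{-m}\big)\,d\mu=0.
\end{equation}

At each point there are $\bar g$ between $g_1$ and $g_2$, and $\bar h$ between $h_1$ and $h_2$, such that
\[
\log\frac{g_2}{g_1}=\frac a{\bar g},\qquad h_1^{-m}-h_2^{-m}=m\bar h^{-m-1}b.
\]
Then $g_2h_2^{-m}-g_1h_1^{-m}=h_2^{-m}a-mg_1\bar h^{-m-1}b$. The sum of the integrands in \eqref{sum1} and \eqref{sum2} is therefore
\[
\bar h^{-m-1}\left(\frac{\bar h^{m+1}}{\bar g\,h_2^m}\,a^2-m\Big(1+\frac{g_1}{\bar g}\Big)ab+mb^2\right).
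\]
As $\delta\to0$, the quadratic form in parentheses tends uniformly to
\[
a^2-2mab+mb^2=(a-mb)^2+m(1-m)b^2,
\]
which is positive definite. So for $\delta$ small, depending only on $p$, we get $b=0$ on $\supp\mu$. By \eqref{normalized} and \eqref{wulff}, the rescaled bodies coincide. The original bodies are thus dilates of each other with the same $L_p$ surface area measure, and hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
By \eqref{almost-even}, the measure $\mu$ is not concentrated on a closed hemisphere. For $0<p<1$, every such measure equals $S_{p,K}$ for some $K\in\cB_o$; see \cite{CLZ17}.

Suppose that the remaining assertions fail for every $\ep>0$. Then there are $K_j,L_j\in\cB_o$ with
\[
S_{p,K_j}=S_{p,L_j}=:\mu_j,\qquad \mu_j^-\le\big(1+\tfrac1j\big)\mu_j,\qquad V(L_j)\le V(K_j),
\]
such that for each $j$, either $K_j\ne L_j$ or the origin lies on $\partial K_j$. Applying the same linear map to both bodies and using John's theorem, we may assume that $K_j$ contains a unit ball and lies in the concentric ball of radius $n+1$. Since $0\in K_j$, a subsequence converges to some $K\in\cB_o$. The weak limit $\mu=S_{p,K}$ of $\mu_j$ satisfies $\mu^-\le\mu$, so it is even. By Theorem \ref{thm-sym}, $K=-K$. In particular, the origin is an interior point of $K$, and $\mu$ is not concentrated on a closed hemisphere.

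It follows that there is $c>0$ such that, for all large $j$,
\[
\int_{\bbS^n}(v\cdot u)_+^p\,d\mu_j(u)\ge c\quad\text{for all }v\in\bbS^n.
\]
Let $R_j=\max_{x\in L_j}|x|$. Since $0\in L_j$, we have $h_{L_j}(u)\ge R_j(v_j\cdot u)_+$ for some $v_j\in\bbS^n$. Hence
\[
cR_j^p\le\int_{\bbS^n}h_{L_j}^p\,d\mu_j=(n+1)V(L_j)\le C_n\min\{1,R_j^{n+1}\}.
\]
As $0<p<n+1$, both $R_j$ and $V(L_j)$ are bounded above and below by positive constants. Along a further subsequence, $L_j\to L\in\cB_o$ with $S_{p,L}=\mu$. By Lemma \ref{lem-even}, $L=K$.

So $K_j$ and $L_j$ converge to the same origin-symmetric body, and their centroids converge to the origin. For large $j$, both bodies have the origin in their interiors and satisfy \eqref{close}. Lemma \ref{lem-local} gives $K_j=L_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cap}]
Let $h$ solve \eqref{cap-eq}. By \eqref{double},
\[
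dS_{p,K[h]}=\mathbf 1_{\Omega_\theta}f\,du.
\]
On $\Omega_\theta$, the antipodal map is the composition of the reflection in $\{u_{n+1}=0\}$ with the map $u\mapsto u^*$. Hence this measure satisfies \eqref{almost-even}. By Theorem \ref{thm-unique}, it determines $K[h]$, and therefore $h$.

If $f$ is even, then \cite[Thm. 1.1]{HHI25} provides an even solution of \eqref{cap-eq} with $f$ replaced by a positive constant multiple of $f$; see also \cite{HI25}. Since $p\ne n+1$, a dilation removes the constant.
\end{proof}

\section{Convergence}
\label{Sec5}

We treat both parts of Theorem \ref{thm-flow} at once, following the entropy method of \cite{F74,GN17,AGN16,BG25}. Place the final point at the origin. In the closed case let $\Omega=\bbS^n$. In the capillary case let $\Omega=\Omega_\theta$, and let $K_t=K[h(\cdot,t)]$ be the doubled body. In both cases, $h$ decreases strictly to zero on $\Omega$ as $t$ tends to the final time. So $h>0$, the bodies $K_t$ are nested, and
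\[
dS_{K_t}=\mathbf 1_\Omega\,\cK^{-1}du,\qquad \frac d{dt}V(K_t)=\int_\Omega\frac{\partial_th}{\cK}\,du.
\]
Let $W\in\cB_o$ be the unique body with $dS_{p,W}=\mathbf 1_\Omega f\,du$. In the capillary case, $W$ is the double of the body given by Theorem \ref{thm-cap}.

Introduce the time parameter and the rescaled bodies
\[
\tau=-\frac1{n+1}\log V(K_t),\qquad \widetilde K_\tau=e^\tau K_t.
\]
Then $\tau$ increases from some $\tau_0$ to $\infty$, and $V(\widetilde K_\tau)=1$. Write $\tilde h$ for the support function of $\widetilde K_\tau$, and define
\[
J(\tau)=\frac1p\log\int_\Omega f\tilde h^p\,du,\qquad d\pi=\frac{\tilde h\,dS_{\widetilde K_\tau}}{n+1}.
\]
Note that $\pi$ is a probability measure. Let $\psi>0$ be the function on $\Omega$ determined by
\begin{equation}\label{def-psi}
\mathbf 1_\Omega f\,du=c(\tau)\,\psi\,dS_{p,\widetilde K_\tau},\qquad c(\tau)=\frac{e^{pJ(\tau)}}{n+1}.
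\end{equation}
Multiplying by $\tilde h^p$ and integrating shows that $\int\psi\,d\pi=1$.

\begin{lemma}\label{lem-mono}
The function $D=-\frac{dJ}{d\tau}$ satisfies
\begin{equation}\label{moments}
\int_\Omega(\psi-1)^2\,d\pi\le D,\qquad \int_\Omega\psi^{1+\al}\,d\pi\le(1+D)^{1+\al}.
\end{equation}
Moreover, $J$ is bounded, $\int_{\tau_0}^\infty D\,d\tau<\infty$, and the bodies $\widetilde K_\tau$ lie in a fixed ball.
\end{lemma}

\begin{proof}
Let $\varphi=fh^{p-1}\cK$. Then $\partial_th=-\varphi^\al h$, and at each time $\varphi$ is a constant multiple of $\psi$. Since $d\pi=\frac{h\,dS_{K_t}}{(n+1)V(K_t)}$, we have
\[
\frac{d\tau}{dt}=\int_\Omega\varphi^\al\,d\pi,\qquad
\frac d{dt}\Big(\frac1p\log\int_\Omega fh^p\,du\Big)=-\frac{\int_\Omega\varphi^{1+\al}\,d\pi}{\int_\Omega\varphi\,d\pi}.
\]
Put $M_r=\int_\Omega\psi^r\,d\pi$. As $J=\tau+\frac1p\log\int_\Omega fh^p\,du$, we obtain
\[
1+D=\frac{M_{1+\al}}{M_\al}.
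\]
The function $r\mapsto\log M_r$ is convex, $M_0=M_1=1$, and $\al\ge1$. Hence $1+D\ge M_2/M_1=M_2$ and $M_\al\le M_{1+\al}^{\al/(1+\al)}$. These two inequalities give \eqref{moments}. In particular, $J$ is nonincreasing.

Let $R(\tau)=\max\{|x|:x\in\widetilde K_\tau\}$ and $c_0=\min_{v\in\bbS^n}\int_\Omega f(u)(v\cdot u)_+^p\,du>0$. Since $0\in\widetilde K_\tau$,
\[
c_0R(\tau)^p\le e^{pJ(\tau)}\le e^{pJ(\tau_0)}.
\]
So $R$ is bounded above. It is also bounded away from zero, because the volume is one. Therefore $J$ is bounded below, and $D$ is integrable.
\end{proof}

\begin{lemma}\label{lem-good}
If $\tau_j\to\infty$ and $D(\tau_j)\to0$, then $\widetilde K_{\tau_j}$ converges to $V(W)^{-\frac1{n+1}}W$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-mono}, every subsequence has a further subsequence along which $\widetilde K_{\tau_j}\to K\in\cB_o$, with $V(K)=1$, and $c(\tau_j)\to c\in(0,\infty)$. By \eqref{moments}, the integral $\int|\psi-1|\,d\pi$ tends to zero along $\tau_j$, while $\int|\psi-1|^{1+\al}\,d\pi$ stays bounded. By interpolation, $\int|\psi-1|^\al\,d\pi\to0$. Since $1-p=\frac1\al$, H\"older's inequality gives
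\[
\int_\Omega|\psi-1|\,dS_{p,\widetilde K_{\tau_j}}\le\Big((n+1)\int_\Omega|\psi-1|^\al\,d\pi\Big)^{\frac1\al}S_{\widetilde K_{\tau_j}}(\bbS^n)^p\to0.
\]
Passing to the limit in \eqref{def-psi}, we find $\mathbf 1_\Omega f\,du=c\,dS_{p,K}$. At this stage $K$ need not be symmetric or smooth, and the origin might lie on its boundary. Theorem \ref{thm-unique} applies nevertheless and gives $c^{\frac1{n+1-p}}K=W$. As $V(K)=1$, the limit is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Let $\tau_j\to\infty$ be arbitrary. By Lemma \ref{lem-mono},
\[
\eta_j:=\frac1j+\Big(\int_{\tau_j-1}^\infty D\,d\tau\Big)^{\frac12}\to0.
\]
For large $j$, the mean of $D$ over each of the intervals $[\tau_j-\eta_j,\tau_j]$ and $[\tau_j,\tau_j+\eta_j]$ is at most $\eta_j$. So we can choose $\tau_j^-$ in the first interval and $\tau_j^+$ in the second with $D(\tau_j^\pm)\le\eta_j$. By Lemma \ref{lem-good}, both sequences $\widetilde K_{\tau_j^\pm}$ converge to $V(W)^{-\frac1{n+1}}W$. Since the bodies $K_t$ are nested and contain the origin,
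\[
e^{-\eta_j}\widetilde K_{\tau_j^+}\subset\widetilde K_{\tau_j}\subset e^{\eta_j}\widetilde K_{\tau_j^-}.
\]
Hence $\widetilde K_{\tau_j}$ has the same limit. This proves part (1). In the capillary case, intersecting with the closed upper half-space gives part (2).
\end{proof}

\end{document}
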